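\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon} \newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem} \newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition} \newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section} \numberwithin{thm}{section}

\begin{document}

\title[The cubic Dirac equation: an elementary proof]{The cubic Dirac
equation:\\ An elementary proof for small data in $H^1(\mathbb{R}^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejenaru and Herr that the
massive cubic Dirac equation is globally well-posed and scatters for
small data in $H^1(\R^3)$. The main observation is that the $L^2$ null
form estimate for free waves loses only a logarithm of $n$ if one of
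the waves is allowed to jump $n$ times. This follows from the $t^{-1}$
decay and Hilbert's inequality. The nonlinear estimate then reduces to
Ptolemy's inequality. No dyadic frequency decompositions, null frames
or bilinear restriction theorems are used.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect:intro}

Let $U(t)$ be the propagator of the free Dirac equation on
$\R\times\R^3$. The end-point Strichartz estimate
\begin{equation}\label{eq:false}
\|U(t)f\|_{L^2_tL^\infty_x}\ls\|f\|_{H^1}
\end{equation}
is false, as it is for the wave equation \cite{MS}. In other words,
\begin{equation}\label{eq:weighted}
\|W\,U(t)f\|_{L^2_{t,x}}\ls\|f\|_{H^1}
\end{equation}
does not hold for every weight $W\in L^\infty_tL^2_x$. The failure is
slight: the $TT^*$ argument produces the kernel $|t-s|^{-1}$, and by
Hilbert's inequality this kernel is harmless whenever $s$ and $t$ lie
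on opposite sides of a fixed time. Hence, if \eqref{eq:weighted} holds
on each of $n$ time intervals, then it holds on their union with a loss
of $(\log 2n)^{1/2}$.

The purpose of this paper is to show that this remark gives a short
route to the critical small data theory for the cubic Dirac equation
\cite{Soler}
\begin{equation}\label{eq:dirac}
(-i\gamma^\mu\partial_\mu+M)\psi=\la\gamma^0\psi,\psi\ra\psi,
\qquad \psi(0)=\psi_0 .
\end{equation}
Here $M>0$, $\psi:\R\times\R^3\to\C^4$, and $\gamma^0,\dots,\gamma^3$
are the Dirac matrices. All we need to know about them is that
$\beta=\gamma^0$ and $\alpha^j=\gamma^0\gamma^j$, $j=1,2,3$, are
Hermitian and satisfy
\begin{equation}\label{eq:cliff}
\alpha^j\alpha^k+\alpha^k\alpha^j=2\delta^{jk},\qquad
\alpha^j\beta+\beta\alpha^j=0,\qquad \beta^2=1 .
\end{equation}

The critical space for \eqref{eq:dirac} is $H^1(\R^3)$. In $H^s$,
$s>1$, local well-posedness is due to Escobedo and Vega \cite{EV} and
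small data scattering to Machihara, Nakanishi and Ozawa \cite{MNO}.
Small $H^1$ data with additional angular regularity were treated in
\cite{MNNO}. The following result for general data was obtained by
Bejenaru and Herr \cite{BH}.

\begin{thm}\label{thm:main}
Let $M>0$. There is $\eps>0$ such that for every
$\psi_0\in H^1(\R^3)$ with $\|\psi_0\|_{H^1}\le\eps$ the problem
\eqref{eq:dirac} has a global solution $\psi\in C_b(\R;H^1)$. It is
unique in the space $X$ of Section \ref{sect:spaces}, and the map
$\psi_0\mapsto\psi$ is Lipschitz continuous. There are solutions
$\psi^{\pm\infty}$ of the free Dirac equation such that
\[
\lim_{t\to\pm\infty}\|\psi(t)-\psi^{\pm\infty}(t)\|_{H^1}=0 .
\]
If in addition $\psi_0\in H^\sigma$ for some $\sigma>1$, then
$\psi\in C(\R;H^\sigma)$.
\end{thm}

Two proofs are known to us. The one in \cite{BH} recovers
\eqref{eq:false} and the matching energy estimates in a family of
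adapted frames, in the spirit of Tataru's work on wave maps
\cite{Tataru}. It requires decompositions in frequency, angle and
modulation. Null frames are also the basis of the massless result of
Bournaveas and Candy \cite{BC} and of the two-dimensional result
\cite{BH2}. The second proof, by Candy and Herr \cite{CH}, replaces the
frames by atomic spaces. It rests on Candy's bilinear restriction
theorem \cite{Candy}, which is proved by wave packets and induction on
scales. It also gives more, namely the two-dimensional case and bounds
that are uniform in the mass; we do not pursue these. For large
solutions see \cite{CHN}, and for a physical space approach to bilinear
estimates for free Dirac waves see \cite{Li}.

The proof below has three steps. Let $Q(a,b)^2$ be the Minkowski
product of the Dirac currents of two spinors $a,b\in\C^4$. First, for
free waves $\phi$ the Cauchy--Schwarz inequality gives
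\[
\|Q(U(t)f,\phi)\|_{L^2_{t,x}}\ls\|f\|_{H^1}\|\phi(0)\|_{L^2}.
\]
Second, the remark above extends this to all $\phi$ of bounded
quadratic variation along the flow. Third, $Q$ satisfies Ptolemy's
inequality. This lets us rearrange the differentiated nonlinearity,
pointwise, so that every null form contains an undifferentiated factor.
There is then no sum over frequencies and no case analysis. Only
textbook results are used without proof.

Several ingredients are borrowed. The first step is an estimate of
Klainerman--Machedon type \cite{KM}; for massless Dirac waves see
\cite[Section 1]{BC}. We prove it by their method, using Lorentz
invariance as in \cite{Foschi,Jeavons} and regrouping conjugate factors
as in \cite{BJO}. The null structure of $\la\psi,\beta\phi\ra$ and of
the product of two currents was exploited by D'Ancona, Foschi and
Selberg \cite{DFS,DFS2}. The third step is a relative of the Fierz
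identities, which are used in \cite{BC} for the Thirring model. The
variation norms, the approximation by step functions and the duality
arguments come from Koch and Tataru \cite{KT} and Hadac, Herr and Koch
\cite{HHK}. The result closest to the second step is the frequency
localized $U^2\times V^2$ estimate of \cite{Candy,CH0}, which is
obtained there from bilinear restriction theory. What appears to be new
is the elementary proof of the second step, without localization, and
the use of the third to remove the frequency summation.

Section \ref{sect:lin} contains the weighted estimate with logarithmic
loss. Section \ref{sect:setup} introduces $Q$, and Section
\ref{sect:spaces} the function spaces. The bilinear estimates are
proved in Section \ref{sect:bil} and Theorem \ref{thm:main} in Section
\ref{sect:nonlin}. Appendix \ref{app:decay} supplies the decay
estimate.

\subsection{Notation}
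We write $A\ls B$ if $A\le CB$ with an absolute constant $C$. The
scalar product $\la\cdot,\cdot\ra$ of $\C^4$ is linear in the first
entry, and matrices carry the operator norm. We set
$\la\xi\ra=(1+|\xi|^2)^{1/2}$, $\la D\ra=(1-\Delta)^{1/2}$ and
$(f,g)_{H^\sigma}=(\la D\ra^\sigma f,\la D\ra^\sigma g)_{L^2}$.

Replacing $\psi$ by $M^{-1/2}\psi(t/M,x/M)$, we may and do take $M=1$.
Then
\[
U(t)=e^{-it\cH},\qquad \cH=-i\alpha\cdot\nabla+\beta,\qquad
\cH^2=\la D\ra^2,
\]
and $U(t)$ is unitary on each $H^\sigma$. All time intervals are closed
on the left and open on the right, possibly with right end $+\infty$.
Unless stated otherwise, space-time norms are taken over $I\times\R^3$
for a fixed interval $I$. No constant depends on $I$.

\section{Linear estimates}\label{sect:lin}

Our substitute for \eqref{eq:false} is the following.

\begin{thm}\label{thm:log}
Let $I$ be partitioned into intervals $I_1,\dots,I_n$. Let $W$ be a
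function on $I\times\R^3$ with values in the Hermitian $4\times4$
matrices, such that $\|W\|_{L^\infty_tL^2_x}\le1$ and
\[
\|W\,U(t)f\|_{L^2(I_j\times\R^3)}\le\|f\|_{H^1},
\qquad f\in H^1,\quad j=1,\dots,n.
\]
Then
\[
\|W\,U(t)f\|_{L^2(I\times\R^3)}\ls(\log 2n)^{\frac12}\|f\|_{H^1}.
\]
\end{thm}

We deduce it from a form of the classical $t^{-1}$ decay, which is
proved in Appendix \ref{app:decay}.

\begin{lem}\label{lem:decay}
For $t\ne0$ and $f\in L^1\cap L^2$,
\begin{equation}\label{eq:decay}
\|U(t)\la D\ra^{-2}f\|_{L^\infty}\le|t|^{-1}\|f\|_{L^1}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The operator $Tf=W\,U(t)f$ is bounded from $H^1$ to $L^2_{t,x}$, with
norm at most $n^{1/2}$. It suffices to estimate its Hilbert space
adjoint on bounded functions $h$ of compact support, for which
\begin{equation}\label{eq:adj}
T^*h=\int_I U(-t)\la D\ra^{-2}(Wh)(t)\,dt .
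\end{equation}
Given a time $c$, split $h=h_-+h_+$ with $h_-=\mathbf 1_{t<c}h$. We use
\eqref{eq:decay}, the bound $\|(Wh)(t)\|_{L^1}\le\|h(t)\|_{L^2}$, and
Hilbert's inequality, which says that the kernel $(s+t)^{-1}$ has norm
$\pi$ on $L^2(0,\infty)$. This gives
\begin{align*}
|(T^*h_-,T^*h_+)_{H^1}|
&=\Big|\iint_{s<c<t}
\big(U(t-s)\la D\ra^{-2}(Wh)(s),(Wh)(t)\big)_{L^2}\,ds\,dt\Big|\\
&\le\iint_{s<c<t}\frac{\|h(s)\|_{L^2}\|h(t)\|_{L^2}}{t-s}\,ds\,dt
\le\frac\pi2\|h\|_{L^2_{t,x}}^2 .
\end{align*}
Therefore
\[
\|T^*h\|_{H^1}^2\le\|T^*h_-\|_{H^1}^2+\|T^*h_+\|_{H^1}^2
+\pi\|h\|_{L^2_{t,x}}^2 .
\]
Now we bisect, as in the Rademacher--Menshov theorem. If $h$ vanishes
outside a block of at most $2^m$ consecutive intervals $I_j$, then
\[
\|T^*h\|_{H^1}^2\le(1+\pi m)\|h\|_{L^2_{t,x}}^2 .
\]
For $m=0$ this is the hypothesis. The induction step follows by
choosing $c$ so that it cuts the block into two blocks of at most
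$2^{m-1}$ intervals. Take $m=\lceil\log_2n\rceil$ to conclude.
\end{proof}

\section{Setup of the equation}\label{sect:setup}

\subsection{Reduction}
Let $F(\psi_1,\psi_2,\psi_3)=\la\psi_1,\beta\psi_2\ra\beta\psi_3$. By
the embedding $H^1\subset L^6$, this is a bounded real-trilinear map
from $(H^1)^3$ to $L^2$. After multiplication by $\beta$, equation
\eqref{eq:dirac} reads $(-i\partial_t+\cH)\psi=F(\psi,\psi,\psi)$. On
$I=[0,\infty)$, for $\psi\in C(I;H^1)$, it is equivalent to
\begin{equation}\label{eq:duh}
\psi=U(t)\psi_0+iKF(\psi,\psi,\psi),\qquad
KG(t):=\int_{\min I}^tU(t-s)G(s)\,ds .
\end{equation}
The reflection $t\mapsto-t$ changes the signs of $\alpha^j$, $\beta$
and $F$. This preserves \eqref{eq:cliff}, and the sign of $F$ will play
no role. So we only treat $t\ge0$; for $t\le0$ the spaces and the
results are obtained by reflection.

\subsection{Null structure}
Let $[p,q]=p_0q_0-p_1q_1-p_2q_2-p_3q_3$ be the Minkowski product,
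extended bilinearly to $\C^4$. For spinors $a,a'\in\C^4$ set
\[
J(a,a')=\big(\la a,a'\ra,\la\alpha^1a,a'\ra,\la\alpha^2a,a'\ra,
\la\alpha^3a,a'\ra\big).
\]
The current of $a$ is $J(a)=J(a,a)=:(|a|^2,j(a))\in\R\times\R^3$. By
\eqref{eq:cliff},
\begin{equation}\label{eq:square}
|(1-\alpha\cdot v)a|^2=1-2v\cdot j(a)+|v|^2,\qquad |a|=1,\ v\in\R^3 .
\end{equation}
The choice $v=j(a)$ and homogeneity show that $|j(a)|\le|a|^2$ for all
$a$. Hence we can define
\[
Q(a,b)=[J(a),J(b)]^{\frac12},\qquad
W(b)=\big(|b|^2-\alpha\cdot j(b)\big)^{\frac12},
\]
the latter being the square root of a nonnegative Hermitian matrix.
Then
\begin{equation}\label{eq:QW}
Q(a,b)=Q(b,a)=|W(b)a|,\qquad |W(b)|\le\sqrt2\,|b| .
\end{equation}
In particular, $Q$ is a seminorm in each variable.

\begin{lem}\label{lem:null}
For all spinors $a,b$ and $a_1,\dots,a_4$,
\begin{gather}
|\la a,\beta b\ra|\le Q(a,b),\label{eq:null}\\
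Q(a_1,a_2)Q(a_3,a_4)\le Q(a_1,a_3)Q(a_2,a_4)+Q(a_2,a_3)Q(a_1,a_4).
\label{eq:ptol}
\end{gather}
\end{lem}

\begin{proof}
We may assume that all spinors have length one. Let $v=j(a)$. Since
$2\beta=(1-\alpha\cdot v)\beta+\beta(1-\alpha\cdot v)$, we have
\[
2|\la a,\beta b\ra|\le|(1-\alpha\cdot v)a|+|(1-\alpha\cdot v)b| .
\]
By \eqref{eq:square}, the squares of the two terms on the right add up
to $2-2j(a)\cdot j(b)=2Q(a,b)^2$. This gives \eqref{eq:null}.

Next, let $e_1,\dots,e_4$ be the standard basis of $\R^4$ and consider
the unit vectors
\[
x_k=\big(j(a_k),(1-|j(a_k)|^2)^{\frac12}e_k\big)\in\R^3\times\R^4 .
\]
For $k\ne l$ we have $|x_k-x_l|=\sqrt2\,Q(a_k,a_l)$. Thus
\eqref{eq:ptol} is Ptolemy's inequality
\[
|x_1-x_2||x_3-x_4|\le|x_1-x_3||x_2-x_4|+|x_2-x_3||x_1-x_4|,
\]
which holds for any four points of a Euclidean space.
\end{proof}

\section{Function spaces}\label{sect:spaces}

For $\phi:I\to H^\sigma$ write $u(t)=U(-t)\phi(t)$ and set
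\[
\|\phi\|_{V_\sigma}=\sup_{t\in I}\|u(t)\|_{H^\sigma}
+\sup_{t_0<\dots<t_n}\Big(\sum_{j=1}^n
\|u(t_j)-u(t_{j-1})\|_{H^\sigma}^2\Big)^{\frac12},
\]
where the second supremum runs over finite sequences in $I$. If this
quantity is finite, then by the Cauchy criterion $u$ has one-sided
limits in $H^\sigma$ everywhere, including the right end of $I$. The
space $V_\sigma$ consists of the right-continuous $\phi$ with finite
norm. Note that $\|\partial_x^\nu\phi\|_{V_0}\le\|\phi\|_{V_1}$ for
$|\nu|\le1$.

The resolution space $X=X(I)$ consists of all $\psi\in C(I;H^1)$ for
which
\[
\|\psi\|_X=\|\psi\|_{V_1}
+\sup_{\|\phi\|_{V_0}\le1}\|Q(\psi,\phi)\|_{L^2_{t,x}}
\]
is finite, the supremum being taken over $\phi\in V_0$. It is a Banach
space by Fatou's lemma. A forcing term $G\in L^\infty_tL^2_x$ is
measured by
\[
\|G\|_N=\sup\Big\{\Big|\int_I(G,\la D\ra^2\Phi)_{L^2}\,dt\Big|:\
\Phi\in V_1\cap L^1_tH^2_x,\ \|\Phi\|_{V_1}\le1\Big\}.
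\]
A \emph{step wave} with $n$ steps is a function
$\sum_{j=1}^n\mathbf 1_{I_j}(t)U(t)g_j$, where the intervals $I_j$
partition $I$ and $g_j\in L^2$. The following two facts are standard,
cf.\ \cite{KT,HHK}.

\begin{lem}\label{lem:V}
{\rm i)} If $\phi\in V_0$ and $\|\phi\|_{V_0}\le1$, then
$\phi=\sum_{k\ge0}\phi_k$, where $\phi_k$ is a step wave with at most
$4^{k+1}$ steps and $\|\phi_k\|_{L^\infty_tL^2_x}\le3\cdot2^{-k}$.

{\rm ii)} If $G\in L^\infty_tL^2_x$ and $\|G\|_N<\infty$, then
$KG\in C(I;H^1)$ and $\|KG\|_{V_1}\ls\|G\|_N$.
\end{lem}

\begin{proof}
i) Let $u(t)=U(-t)\phi(t)$ and fix $k\ge0$. Set $t_0=\min I$ and
\[
t_{j+1}=\inf\{t\in I:\ t>t_j,\ \|u(t)-u(t_j)\|_{L^2}>2^{-k}\},
\]
as long as this set is nonempty. By right-continuity,
$\|u(t_{j+1})-u(t_j)\|_{L^2}\ge2^{-k}$, so there are at most $4^k$ such
times after $t_0$. Let $\tilde\phi_k(t)=U(t)u(t_j)$, where $t_j$ is the
last of the chosen times with $t_j\le t$. Then
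$\|\phi-\tilde\phi_k\|_{L^\infty_tL^2_x}\le2^{-k}$. Take
$\phi_0=\tilde\phi_0$ and $\phi_k=\tilde\phi_k-\tilde\phi_{k-1}$ for
$k\ge1$.

ii) The function $u(t)=U(-t)KG(t)$ is continuous in $L^2$. Let
$t_0<\dots<t_n$, and let $g_j\in H^2$ satisfy
$\sum_j\|g_j\|_{H^1}^2\le1$. Then
$\Phi=\sum_j\mathbf 1_{[t_{j-1},t_j)}U(t)g_j$ has
$\|\Phi\|_{V_1}\le3$, because each $g_j$ enters at most two nonzero
increments. Hence
\[
\Big|\sum_j\big(u(t_j)-u(t_{j-1}),\la D\ra^2g_j\big)_{L^2}\Big|
=\Big|\int_I(G,\la D\ra^2\Phi)_{L^2}\,dt\Big|\le3\|G\|_N .
\]
By duality, $\sum_j\|u(t_j)-u(t_{j-1})\|_{H^1}^2\le9\|G\|_N^2$. Since
$u(\min I)=0$, the bound follows. The one-sided limits of $u$ in $H^1$
agree with those in $L^2$, so $u$ is continuous in $H^1$.
\end{proof}

\section{Bilinear estimates}\label{sect:bil}

We now show that free waves belong to $X$.

\begin{pro}\label{pro:bil}
For all $f\in H^1$ and $\phi\in V_0$,
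\begin{equation}\label{eq:bil}
\|Q(U(t)f,\phi)\|_{L^2_{t,x}}\ls\|f\|_{H^1}\|\phi\|_{V_0}.
\end{equation}
\end{pro}

By duality this also settles the inhomogeneous problem.

\begin{cor}\label{cor:lin}
If $f\in H^1$, $G\in L^\infty_tL^2_x$ and $\|G\|_N<\infty$, then
$U(t)f+iKG\in X$ and
\begin{equation}\label{eq:lin}
\|U(t)f+iKG\|_X\ls\|f\|_{H^1}+\|G\|_N .
\end{equation}
\end{cor}

Both will be derived from the case of two free waves.

\begin{lem}\label{lem:free}
For all $f\in H^1$ and $g\in L^2$,
\begin{equation}\label{eq:free}
\|Q(U(t)f,U(t)g)\|_{L^2(\R\times\R^3)}\ls\|f\|_{H^1}\|g\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{pro:bil}]
Let $\phi$ be a step wave with $n$ steps. By \eqref{eq:QW} and
\eqref{eq:free}, Theorem \ref{thm:log} applies to the weight $W(\phi)$
divided by $C\|\phi\|_{L^\infty_tL^2_x}$. It yields
\[
\|Q(U(t)f,\phi)\|_{L^2_{t,x}}
\ls(\log2n)^{\frac12}\|f\|_{H^1}\|\phi\|_{L^\infty_tL^2_x}.
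\]
The general case follows from Lemma \ref{lem:V} i), since $Q$ is a
seminorm in $\phi$ and $\sum_k(k+1)^{1/2}2^{-k}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lin}]
In view of \eqref{eq:bil} and Lemma \ref{lem:V} ii), it remains to
bound $\|W\,KG\|_{L^2_{t,x}}$, where $W=W(\phi)$ and
$\|\phi\|_{V_0}\le1$. By \eqref{eq:bil}, the operator $Tf=W\,U(t)f$
from $H^1$ to $L^2_{t,x}$ has norm $\ls1$. For bounded $h$ of compact
support set, as in \eqref{eq:adj},
\[
\Phi(s)=U(s)T^*(\mathbf 1_{t\ge s}h)
=\int_{t\ge s}U(s-t)\la D\ra^{-2}(Wh)(t)\,dt .
\]
This function is continuous in $H^2$ and vanishes for large $s$. The
increment of $U(-s)\Phi(s)$ over an interval $I'$ has $H^1$ norm
$\ls\|h\|_{L^2(I'\times\R^3)}$, and so
$\|\Phi\|_{V_1}\ls\|h\|_{L^2_{t,x}}$. By Fubini's theorem,
\[
\Big|\iint\la W\,KG,h\ra\,dx\,dt\Big|
=\Big|\int_I(G,\la D\ra^2\Phi)_{L^2}\,ds\Big|
\ls\|G\|_N\|h\|_{L^2_{t,x}} .\qedhere
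\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
By Fatou's lemma we may assume that $\hat f,\hat g$ are bounded with
compact support. By the triangle inequality we may assume that each of
$f,g$ lies in the range of one of the two projections
$\frac12(1\pm\cH\la D\ra^{-1})$. Let $d\mu(p)=d\xi/\la\xi\ra$ be the
Lorentz invariant measure on the hyperboloid
$\{p=(\la\xi\ra,\xi)\}$. Then $\psi=U(t)f$ has the form
\[
\psi(t,x)=\int e^{\mp i[p,(t,x)]}a(p)\,d\mu(p),\qquad
(\alpha\cdot\xi\pm\beta)a(p)=\la\xi\ra a(p).
\]
The anticommutator of $\alpha^j$ and $\alpha\cdot\xi\pm\beta$ is
$2\xi_j$, hence $\la\xi\ra j(a)=|a|^2\xi$. With
$A(p)=p_0^{-1/2}|a(p)|$ we obtain
\begin{equation}\label{eq:cur}
J(a(p))=A(p)^2\,p,\qquad
\|f\|_{H^\sigma}^2=(2\pi)^3\int p_0^{2\sigma}A(p)^2\,d\mu(p).
\end{equation}
Define $b(q)$ and $B(q)$ in the same way for $\phi=U(t)g$.

\emph{Step 1: A convolution.} Define measures $\mu_P$, $P\in\R^4$, by
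\[
\iint h(p,q)\,d\mu(p)\,d\mu(q)=\int_{\R^4}\int h(p,P-p)\,d\mu_P(p)\,dP .
\]
Only $P=(P_0,\vec P)$ with $P_0>0$ and $s:=[P,P]>4$ contribute. Put
$\kappa=(1-4/s)^{1/2}$. If $\vec P=0$, then $\mu_P$ is the uniform
measure on the sphere $p=\frac{\sqrt s}2(1,\kappa\omega)$,
$\omega\in\mathbb S^2$, with total mass
\[
\int\delta(\sqrt s-2\la\xi\ra)\la\xi\ra^{-2}\,d\xi=2\pi\kappa .
\]
In general, $\mu_P$ is the image of this measure under the boost taking
$(\sqrt s,0)$ to $P$, after which
$p_0=\frac12(P_0+\kappa\vec P\cdot\omega)$. Consequently,
\begin{equation}\label{eq:conv}
\int\frac{d\mu_P(p)}{p_0^2}
=\int_{-1}^1\frac{4\pi\kappa\,dz}{(P_0+\kappa|\vec P|z)^2}
=\frac{8\pi\kappa}{P_0^2-\kappa^2|\vec P|^2}\le\frac{8\pi}{[P,P]} .
\end{equation}

\emph{Step 2: Plancherel's theorem.} Suppose first that both waves
carry the upper sign. The function $Q(\psi,\phi)^2$ is a linear
combination of the products of components
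$(\psi_i\phi_k)\overline{(\psi_j\phi_l)}$, and
\[
\psi_i\phi_k=\int_{\R^4}e^{-i[P,(t,x)]}
\int a_i(p)b_k(P-p)\,d\mu_P(p)\,dP .
\]
The inner integral is bounded and has compact support in $P$. Thus,
writing $q=P-p$ and $q'=P-p'$,
\begin{equation}\label{eq:planch}
\begin{gathered}
\iint Q(\psi,\phi)^2\,dx\,dt
=(2\pi)^4\int_{\R^4}\iint\Gamma\,d\mu_P(p)\,d\mu_P(p')\,dP,\\
\Gamma=\big[J(a(p),a(p')),J(b(q),b(q'))\big].
\end{gathered}
\end{equation}
If $\psi$ carries the lower sign, we group the factors as
$(\bar\psi_j\phi_k)\overline{(\bar\psi_i\phi_l)}$ instead. This gives
\eqref{eq:planch} with $a(p)$ and $a(p')$ interchanged. The same
applies to $\phi$. These interchanges do not affect the next step.

\emph{Step 3: The symbol.} For any spinors $a,a',b,b'$, the function
$Q(a+za',b+wb')^2$ on the torus $|z|=|w|=1$ is a nonnegative
trigonometric polynomial. The coefficient of $\bar z\bar w$ is
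therefore bounded by the mean, that is,
\[
\big|[J(a,a'),J(b,b')]\big|\le[J(a)+J(a'),J(b)+J(b')] .
\]
We apply this to $a(p)/A(p)$ and the three analogous spinors, whose
currents are $p,p',q,q'$ by \eqref{eq:cur}. (If one of the denominators
vanishes, then $\Gamma=0$.) The vectors $p+p'$ and $q+q'$ are timelike
and add up to $2P$, so $[p+p',q+q']\le2[P,P]$. Hence
\[
|\Gamma|\le2[P,P]\,A(p)B(q)\,A(p')B(q') .
\]
Inserting this into \eqref{eq:planch} and using the Cauchy--Schwarz
inequality with \eqref{eq:conv}, we find
\begin{align*}
\iint Q(\psi,\phi)^2\,dx\,dt
&\ls\int_{\R^4}[P,P]\Big(\int A(p)B(P-p)\,d\mu_P(p)\Big)^2dP\\
&\ls\iint p_0^2A(p)^2B(q)^2\,d\mu(p)\,d\mu(q).
\end{align*}
By \eqref{eq:cur}, this is \eqref{eq:free}.
\end{proof}

\section{The Dirac nonlinearity}\label{sect:nonlin}

The last ingredient is the trilinear estimate. Below, $(i,j,k)$ runs
over the permutations of $(1,2,3)$.

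\begin{thm}\label{thm:tri}
For all $\psi_1,\psi_2,\psi_3\in X$,
\begin{equation}\label{eq:tri}
\begin{split}
\|F(\psi_1,\psi_2,\psi_3)\|_N
&\le\sum_{|\nu|\le1}\sum_{(i,j,k)}
\|Q(\psi_i,\partial_x^\nu\psi_j)\|_{L^2_{t,x}}\|\psi_k\|_X\\
&\ls\|\psi_1\|_X\|\psi_2\|_X\|\psi_3\|_X .
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Let $F=F(\psi_1,\psi_2,\psi_3)$ and let $\Phi$ be as in the definition
of $\|\cdot\|_N$. For almost every time, $F\in L^2\cap W^{1,6/5}$ and
$\Phi\in H^2\subset W^{1,6}$, so we may integrate by parts:
\[
(F,\la D\ra^2\Phi)_{L^2}
=\sum_{|\nu|\le1}\int\la\partial_x^\nu F,\partial_x^\nu\Phi\ra\,dx .
\]
We claim that, pointwise,
\begin{equation}\label{eq:point}
|\la\partial_x^\nu F,\partial_x^\nu\Phi\ra|
\le\sum_{(i,j,k)}Q(\psi_i,\partial_x^\nu\psi_j)\,
Q(\psi_k,\partial_x^\nu\Phi).
\end{equation}
For $\nu=0$, and for the terms of the Leibniz rule in which the
derivative falls on $\psi_1$ or $\psi_2$, this follows from
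\eqref{eq:null}. By \eqref{eq:null} and \eqref{eq:ptol}, the remaining
term is at most
\begin{align*}
Q(\psi_1,\psi_2)Q(\partial_x^\nu\psi_3,\partial_x^\nu\Phi)
\le{}&Q(\psi_1,\partial_x^\nu\psi_3)Q(\psi_2,\partial_x^\nu\Phi)\\
&+Q(\psi_2,\partial_x^\nu\psi_3)Q(\psi_1,\partial_x^\nu\Phi).
\end{align*}
This proves \eqref{eq:point}. Now integrate and apply the
Cauchy--Schwarz inequality. Since $\|\partial_x^\nu\Phi\|_{V_0}\le1$
and $\|\partial_x^\nu\psi_j\|_{V_0}\le\|\psi_j\|_X$, both inequalities
in \eqref{eq:tri} follow from the definition of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and scattering.} Let $I=[0,\infty)$. By \eqref{eq:lin},
\eqref{eq:tri} and trilinearity, the right-hand side of \eqref{eq:duh}
is a contraction on the ball $\|\psi\|_X\le C\eps$, if $C$ is large and
$\eps$ is small. The fixed points with data $\psi_0,\psi_0'$ satisfy
\begin{equation}\label{eq:lip}
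\|\psi-\psi'\|_X\ls\|\psi_0-\psi_0'\|_{H^1}.
\end{equation}
Since $\psi\in V_1$, the limit of $U(-t)\psi(t)$ as $t\to\infty$ exists
in $H^1$. This is the scattering statement.

\emph{Uniqueness.} Let $\psi'\in X$ be a solution, of any size, that
agrees with $\psi$ up to time $s\ge0$. Let $I'=[s,s+\delta)$. Extending
test functions by zero, we see that
$\|\cdot\|_{X(I')}\ls\|\cdot\|_{X(I)}$. By \eqref{eq:lin} and the first
inequality in \eqref{eq:tri},
\[
\|\psi'\|_{X(I')}\ls\eps+\|\psi'\|_{X(I)}\sum_{|\nu|\le1}
\|Q(\psi',\partial_x^\nu\psi')\|_{L^2(I'\times\R^3)} .
\]
The sum tends to zero with $\delta$. So for small $\delta$ both
solutions have norm $\ls\eps$ in $X(I')$, and
$\|\psi-\psi'\|_{X(I')}\ls\eps^2\|\psi-\psi'\|_{X(I')}$. Thus they
agree on $I'$, and by continuity on all of $I$.

\emph{Persistence of regularity.} Here constants may depend on
$\sigma$. For $1<\sigma<2$, the norm $\|f\|_{H^\sigma}^2$ is comparable
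to
\[
\|f\|_{H^1}^2
+\int_{\R^3}\|f(\cdot+y)-f\|_{H^1}^2\,\frac{dy}{|y|^{1+2\sigma}} .
\]
The equation is translation invariant, so \eqref{eq:lip} applies to
$\psi'(t,x)=\psi(t,x+y)$. Integration in $y$ gives
$\|\psi\|_{V_\sigma}\ls\|\psi_0\|_{H^\sigma}$. Hence $\psi$ has
one-sided limits in $H^\sigma$, and being continuous in $H^1$ it is
continuous in $H^\sigma$.

If $\sigma\ge2$, the previous case shows that
$\psi\in L^\infty_tH^{7/4}_x\subset L^\infty_{t,x}$. As $H^\sigma$ is
an algebra, there is a local solution in $C_tH^\sigma_x$. It agrees
with $\psi$, because bounded solutions are unique by Gronwall's
inequality in $L^2$. It extends to all times by Gronwall's inequality
and the product estimate
$\|F(\psi,\psi,\psi)\|_{H^\sigma}\ls
\|\psi\|_{L^\infty}^2\|\psi\|_{H^\sigma}$.
\end{proof}

The uniqueness of bounded solutions also shows that these solutions
coincide with those of \cite{BH} when the small data lie in $H^2$. By
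continuous dependence they coincide for all small data in $H^1$.

\appendix
\section{Proof of the decay estimate}\label{app:decay}

We prove Lemma \ref{lem:decay} by Hadamard's method of descent from
five dimensions. Let
\[
m(r)=\frac1{4\pi}\int_{y\in\R^3,\,|y|<1}e^{iry_1}\,dy
=\frac{\sin r-r\cos r}{r^3}.
\]
Let $d\omega$ be the rotation invariant measure of mass $\frac13$ on
$\mathbb S^4\subset\R^5$, and write $\omega=(\omega',\omega_4,\omega_5)$
with $\omega'\in\R^3$. By Archimedes' projection theorem, the image of
$d\omega$ under $\omega\mapsto\omega'$ is $(4\pi)^{-1}dy$ on the unit
ball. By rotation invariance and differentiation, for
$\zeta\in\R^5\setminus\{0\}$,
\[
\int e^{i\omega\cdot\zeta}\,d\omega=m(|\zeta|),\qquad
\int i\omega\,e^{i\omega\cdot\zeta}\,d\omega
=m'(|\zeta|)\frac{\zeta}{|\zeta|}.
\]
Take $\zeta=s(\xi,1,0)$ with $s\ne0$. Since $m$ is even, $m'$ is odd
and $\cH^2=\la D\ra^2$, these identities say that
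\begin{align*}
m(s\cH)f(x)&=\int e^{is\omega_4}f(x+s\omega')\,d\omega,\\
m'(s\cH)f(x)&=i\int e^{is\omega_4}(\alpha\cdot\omega'+\beta\omega_4)
f(x+s\omega')\,d\omega .
\end{align*}
Using the projection theorem once more, we see that both expressions
are bounded by $(4\pi|s|^3)^{-1}\|f\|_{L^1}$.

Next, from
$\partial_\lambda\big(\sin(\lambda r)/(\lambda r^3)\big)
=-\lambda m(\lambda r)$ and $(r^3m(r))'=r\sin r$ we obtain
\begin{align*}
\frac{\cos r}{r^2}&=-m(r)+\int_1^\infty\lambda\,m(\lambda r)\,d\lambda,\\
\frac{\sin r}{r^2}&=m'(r)-3\int_1^\infty m'(\lambda r)\,d\lambda .
\end{align*}
The improper integrals converge uniformly on $\{|r|\ge|t|\}$, which
contains the spectrum of $t\cH$. We may therefore substitute $r=t\cH$,
with convergence in the operator norm of $L^2$. This yields
\[
t^{-2}\|U(t)\la D\ra^{-2}f\|_{L^\infty}
\le\frac{\|f\|_{L^1}}{4\pi|t|^3}
\Big(2+\int_1^\infty(\lambda^{-2}+3\lambda^{-3})\,d\lambda\Big)
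\le\frac{\|f\|_{L^1}}{|t|^3},
\]
which is \eqref{eq:decay}. \qed

\end{document}
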